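\documentclass[12pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{teo}{Theorem}[section]
\newtheorem{lem}[teo]{Lemma}
\newtheorem{pro}[teo]{Proposition}
\newtheorem{cor}[teo]{Corollary}
\theoremstyle{definition}
\newtheorem{fed}[teo]{Definition}

\newcommand{\m}{\mathcal M}
\newcommand{\cA}{\mathcal A}
\newcommand{\cN}{\mathcal N}
\newcommand{\cP}{\mathcal P}
\newcommand{\cT}{\mathcal T}
\newcommand{\um}{\mathcal U_{\mathcal M}}
\newcommand{\RR}{\mathbb R}
\newcommand{\NN}{\mathbb N}
\newcommand{\e}{\varepsilon}
\newcommand{\sa}{{\rm sa}}
\DeclareMathOperator{\dist}{dist}

\begin{document}

\title[The Schur-Horn theorem in II$_\infty$-factors]{A short proof of the Schur-Horn theorem in II$_\infty$-factors}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{Primary 46L51; Secondary 46L10, 15B51}

\begin{abstract}
We give an elementary proof of the Schur-Horn theorem of Argerami and Massey for a diffuse abelian subalgebra $\cA$ of a $\sigma$-finite II$_\infty$-factor. An exchange argument for finite stochastic matrices and one explicit unitary yield the norm distance from a selfadjoint $a\in\cA$ to the image of a selfadjoint unitary orbit under the trace-preserving conditional expectation. The theorem follows, in the measure topology and in norm, and so does its contractive version.
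\end{abstract}

\maketitle

\section{Introduction}

For $x,y\in\RR^n$ one writes $x\prec y$ when the two vectors have the same sum and, for each $k$, the $k$ largest entries of $x$ add up to no more than the $k$ largest entries of $y$. By a theorem of Hardy, Littlewood and P\'olya \cite{HLP}, this happens exactly when a doubly stochastic matrix carries $y$ to $x$. By the theorems of I.~Schur \cite{Schur} and A.~Horn \cite{Horn}, it also happens exactly when $x$ is the diagonal of a selfadjoint matrix with eigenvalue list $y$.

A.~Neumann \cite{Neumann} extended the latter statement to $B(H)$, up to a norm closure. For II$_1$-factors, W.~Arveson and R.V.~Kadison \cite{AK} proposed an exact version. Approximate forms were obtained by M.~Argerami and P.~Massey \cite{AM1} and, in norm, by B.V.R.~Bhat and M.~Ravichandran \cite{BR}. The exact form is due to Ravichandran \cite{Rav}.

Our subject is the II$_\infty$ case. Let $\m$ be a $\sigma$-finite II$_\infty$-factor, and let $\cA\subset\m$ be a diffuse abelian von Neumann subalgebra with trace-preserving conditional expectation $E_\cA$. Argerami and Massey \cite[Theorem 5.5]{AM} proved that
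\begin{equation}\label{eq:main}
\overline{E_\cA(\um(b))}^{\,\cT}=\{a\in\cA^\sa:\ a\prec b\},\qquad b\in\m^\sa,
\end{equation}
where $\um(b)$ is the unitary orbit of $b$ and $\cT$ is the measure topology. They perturb $a$ and $b$ near the ends of their essential spectra, discretize both along spectral flags in a way that retains majorization, and then apply Neumann's theorem in a copy of $B(H)$ inside $\m$. Further results for masas in II$_\infty$-factors are derived in \cite[Section 6]{Rav} from the exact II$_1$ theorem.

In this paper we prove \eqref{eq:main} without using any Schur-Horn theorem, not even the one for matrices. The plan is to show that, for \emph{all} $a\in\cA^\sa$ and $b\in\m^\sa$,
\begin{equation}\label{eq:dist}
\dist\big(a,E_\cA(\um(b))\big)=\delta(a,b).
\end{equation}
Here the distance is taken in the operator norm, and $\delta(a,b)$ measures by how much the inequalities defining $a\prec b$ fail. Both sides are norm-continuous in $(a,b)$. We may therefore replace $a$ and $b$ by arbitrary approximants with finite spectrum, and there is no relation between them to be retained. A finite stochastic matrix then tells us which eigenvalues of $b$ to average in order to produce each eigenvalue of $a$, and the $n\times n$ Fourier matrix performs the averaging. Whatever part of $b$ is left unused goes into a single infinite block, where it contributes an error of order $1/n$.

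Several ingredients have precedents. Passing through operators with finite spectrum is the method of \cite{BR}, and Massey and Ravichandran \cite{MR} encode majorization between such operators in a II$_1$-factor by a stochastic matrix. Averaging with the Fourier matrix is classical. M.~Kennedy and P.~Skoufranis \cite[Sections 2 and 3]{KS} combine it with rational approximation, and with the dilution of an unwanted entry in a large matrix, to prove an approximate carpenter theorem; our Proposition \ref{pro:unitary} is a close relative of that theorem. Proposition \ref{pro:matrix} is a variant of the Hardy-Littlewood-P\'olya theorem in its weighted form (compare \cite{Blackwell}), proved by the kind of exchange used in transportation problems. The model for \eqref{eq:dist} is the computation by F.~Hiai and Y.~Nakamura \cite{HN} of the distance to the \emph{convex hull} of a unitary orbit. None of these results is assumed below. Our contribution is the short proof. It also gives \eqref{eq:main} with the norm closure, a statement for which, in view of \cite{Rav}, we claim no priority.

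Section \ref{sec:prelim} fixes notation and lists the standard facts we need. Section \ref{sec:weights} produces the stochastic matrix. In Section \ref{sec:maj} we define $\delta(a,b)$ and check the easy inclusion in \eqref{eq:main}. In Section \ref{sec:SH} we construct the unitary and prove the theorem, followed by its contractive version.

\section{Preliminaries}\label{sec:prelim}

Throughout, $\m$ is a $\sigma$-finite II$_\infty$-factor with faithful normal semifinite trace $\tau$, and $\cA\subset\m$ is a diffuse abelian von Neumann subalgebra, not necessarily maximal, with a $\tau$-preserving conditional expectation $E_\cA$. We write $\cP(\cdot)$ for the set of projections and $p^x(\Delta)$ for the spectral projections of $x\in\m^\sa$. The measure topology $\cT$ has as basic neighborhoods of $0$ the sets
\[
V(\e,\eta)=\{y\in\m:\ \|yp\|<\e,\ \tau(I-p)<\eta\ \text{ for some }p\in\cP(\m)\}.
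\]
It is weaker than the norm topology.

The trace is semifinite on $\cA$. Indeed, a nonzero $p\in\cP(\cA)$ dominates a nonzero $q\in\cP(\m)$ of finite trace, and then $E_\cA(q)\le p$ has finite nonzero trace. We use the following standard facts, in which traces may be infinite.
\begin{enumerate}
\item[(P1)] Projections of $\m$ with the same trace are equivalent. If $q\in\cP(\m)$ and $c_1,\dots,c_r\in(0,\infty]$ satisfy $\sum_k c_k\le\tau(q)$, then $q$ has mutually orthogonal subprojections with traces $c_1,\dots,c_r$.
\item[(P2)] For $n\in\NN$, each $p\in\cP(\cA)$ is a sum of $n$ projections of $\cA$ of trace $\tau(p)/n$. (Write $p$ as a sum of projections of $\cA$ of finite trace, and divide each one into $n$ equal parts.)
\end{enumerate}

For $x\in\m^\sa$ and $t>0$ let
\begin{gather*}
\lambda_t(x)=\min\{s\in\RR:\ \tau(p^x(s,\infty))\le t\},\\
U_t(x)=\int_0^t\lambda_s(x)\,ds,\qquad L_t(x)=-U_t(-x).
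\end{gather*}
Ky Fan's principle states that, for $\cN=\m$ or $\cN=\cA$ and $x\in\cN^\sa$,
\begin{equation}\label{eq:KyFan}
U_t(x)=\sup\{\tau(xp):\ p\in\cP(\cN),\ \tau(p)=t\}.
\end{equation}
See \cite[Lemma 4.1]{FK} for positive $x$; the general case follows by adding a scalar. In particular, $|U_t(x)-U_t(y)|\le t\,\|x-y\|$.

\section{Majorization between weighted vectors}\label{sec:weights}

Fix weights $t_1,\dots,t_m$ and $s_1,\dots,s_N$ in $(0,\infty]$, with $s_1=\infty$. We agree that $\infty\cdot0=0$.

\begin{fed}
An $m\times N$ matrix $w$ with nonnegative entries is \emph{admissible} if
\[
\sum_jw_{ij}=1\ \text{ for all }i,\qquad \sum_it_i\,w_{ij}\le s_j\ \text{ for all }j.
\]
\end{fed}

\begin{pro}\label{pro:matrix}
Let $\alpha\in\RR^m$, $\beta\in\RR^N$ and $\delta\ge0$. Suppose that
\begin{equation}\label{eq:hyp}
\sum_it_i\,(\alpha_i-\delta-\gamma)^+\le\sum_js_j\,(\beta_j-\gamma)^+,\qquad\gamma\in\RR,
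\end{equation}
and that the same holds for $(-\alpha,-\beta)$. Then there is an admissible $w$ with $|(w\beta)_i-\alpha_i|\le\delta$ for all $i$.
\end{pro}

\begin{proof}
Assume first that every $t_i$ is finite. The function $\varphi(y)=((|y|-\delta)^+)^2$ is even and differentiable, with $\varphi'<0$ on $(-\infty,-\delta)$ and $\varphi'\ge0$ elsewhere. The admissible matrices form a compact set, which is nonempty because $s_1=\infty$. Choose $w$ in it minimizing
\[
F(w)=\sum_i\varphi(x_i-\alpha_i),\qquad\text{where }x=w\beta.
\]
Since $F$ is unchanged when $(\alpha,\beta)$ is replaced by $(-\alpha,-\beta)$, it suffices to show that $S=\{i:\ x_i<\alpha_i-\delta\}$ is empty.

Suppose it is not. Among the pairs $(k,l)$ with $k\in S$ and $w_{kl}>0$, choose one with $\beta_l$ smallest, and put $\gamma=\beta_l$. We make two observations about any $j$ with $\beta_j>\gamma$.

First, $\sum_it_iw_{ij}=s_j$. Otherwise we could move a small amount from $w_{kl}$ to $w_{kj}$ and remain admissible. This would raise $x_k$ and lower $F$.

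Second, $w_{ij}=0$ for $i\notin S$. Otherwise, for small $\eta>0$, move $\eta/t_k$ from $w_{kl}$ to $w_{kj}$ and $\eta/t_i$ from $w_{ij}$ to $w_{il}$. The weighted column sums do not change, so the matrix remains admissible. But the derivative of $F$ at $\eta=0$ is
\[
(\beta_j-\gamma)\left(\frac{\varphi'(x_k-\alpha_k)}{t_k}-\frac{\varphi'(x_i-\alpha_i)}{t_i}\right)<0.
\]

These observations give the first equality below, and the choice of $\gamma$ gives the second:
\begin{align*}
\sum_js_j(\beta_j-\gamma)^+&=\sum_{i\in S}t_i\sum_jw_{ij}(\beta_j-\gamma)^+\\
&=\sum_{i\in S}t_i(x_i-\gamma)<\sum_{i\in S}t_i(\alpha_i-\delta-\gamma).
\end{align*}
This contradicts \eqref{eq:hyp}.

In general, the hypotheses persist for the finite weights $\min(t_i,r)$, $r\in\NN$. Let $w^{(r)}$ be a solution for these weights, and let $w$ be a cluster point of the sequence $(w^{(r)})$. Then $w$ is stochastic, $|(w\beta)_i-\alpha_i|\le\delta$, and $\sum_i\min(t_i,r)\,w_{ij}\le s_j$ for every $r$. Letting $r\to\infty$ shows that $w$ is admissible.
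\end{proof}

\section{Majorization and its defect in II$_\infty$-factors}\label{sec:maj}

\begin{fed}
Let $a,b\in\m^\sa$. As in \cite{AM}, we write $a\prec_wb$ if $U_t(a)\le U_t(b)$ for all $t>0$, and $a\prec b$ if in addition $L_t(a)\ge L_t(b)$ for all $t>0$. The \emph{defect} of the pair $(a,b)$ is
\[
\delta(a,b)=\sup_{t>0}\ \frac1t\,\max\{0,\ U_t(a)-U_t(b),\ L_t(b)-L_t(a)\}.
\]
\end{fed}

Thus $a\prec b$ if and only if $\delta(a,b)=0$. We also have $\delta(-a,-b)=\delta(a,b)$ and, by \eqref{eq:KyFan},
\begin{equation}\label{eq:Lip}
|\delta(a,b)-\delta(a',b')|\le\|a-a'\|+\|b-b'\|.
\end{equation}

\begin{lem}\label{lem:easy}
For $b\in\m^\sa$, the set $\Omega=\{a\in\cA^\sa:\ a\prec b\}$ contains $E_\cA(\um(b))$ and is $\cT$-closed.
\end{lem}

\begin{proof}
By \eqref{eq:KyFan}, an element $a\in\cA^\sa$ lies in $\Omega$ if and only if
\[
L_t(b)\le\tau(ap)\le U_t(b)\quad\text{whenever }p\in\cP(\cA),\ \tau(p)=t\in(0,\infty).
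\]
For a unitary $u$ we have $\tau(E_\cA(ubu^*)\,p)=\tau(b\,u^*pu)$, so $E_\cA(ubu^*)\in\Omega$ by \eqref{eq:KyFan} in $\m$.

The same description shows that $\Omega$ is ultraweakly closed and bounded by $\|b\|$. It remains to note that a bounded net that converges in measure also converges ultraweakly. Indeed, the elements $z\in\m$ with $\tau(|z|)<\infty$ are dense in the predual, and writing $y=yp+y(I-p)$ gives
\[
|\tau(zy)|\le\e\,\tau(|z|)+\eta\,\|z\|\,\|y\|,\qquad y\in V(\e,\eta).\qedhere
\]
\end{proof}

\section{The Schur-Horn theorem in II$_\infty$-factors}\label{sec:SH}

We first show that every admissible matrix is approximately implemented by a unitary. Note that a finite partition of $I$ always has a member of infinite trace.

\begin{pro}\label{pro:unitary}
Let $p_1,\dots,p_m\in\cP(\cA)$ and $q_1,\dots,q_N\in\cP(\m)$ be two partitions of $I$ into nonzero projections. Put $t_i=\tau(p_i)$ and $s_j=\tau(q_j)$, numbered so that $t_1=s_1=\infty$. If $b=\sum_j\beta_jq_j$ with $\beta\in\RR^N$, and $w$ is admissible, then
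\[
\sum_i(w\beta)_i\,p_i\in\overline{E_\cA(\um(b))}^{\,\|\ \|}.
\]
\end{pro}

\begin{proof}
Fix $n\in\NN$. Round each $w_{ij}$ with $j\ge2$ down to a multiple of $1/n$, and add the amount removed to $w_{i1}$. The resulting matrix $w'$ has entries in $\frac1n\mathbb Z$, it is admissible because $s_1=\infty$, and
\begin{equation}\label{eq:round}
|(w'\beta)_i-(w\beta)_i|\le 2(N-1)\|b\|/n.
\end{equation}
For each $i$, let $j(i,1),\dots,j(i,n)$ be a list in which each index $j$ occurs $nw'_{ij}$ times. For every $j$ we have
\[
\sum_{(i,k):\ j(i,k)=j}t_i/n=\sum_it_i\,w'_{ij}\le s_j,
\]
so (P1) provides mutually orthogonal projections $f_{ik}\le q_{j(i,k)}$ with $\tau(f_{ik})=t_i/n$. Now enlarge $f_{11}$ by adding to it the remainder $I-\sum_{i,k}f_{ik}$. Its trace does not change, since $t_1=\infty$. The $f_{ik}$ then form a partition of $I$, they commute with $b$, and
\begin{equation}\label{eq:eigen}
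b\,f_{ik}=\beta_{j(i,k)}\,f_{ik}\qquad\text{for }(i,k)\ne(1,1).
\end{equation}

By (P2), write $p_i=\sum_{k=1}^ne_{ik}$ with $e_{ik}\in\cP(\cA)$ and $\tau(e_{ik})=t_i/n$. By (P1), there are partial isometries $v_{ik},z_{ik}\in\m$, both with initial projection $e_{i1}$, whose final projections are $e_{ik}$ and $f_{ik}$ respectively. Let $\omega$ be a primitive $n$-th root of unity. Since the matrix $(\omega^{kl}/\sqrt n)_{k,l}$ is unitary, so is
\[
u=\frac1{\sqrt n}\sum_{i=1}^m\ \sum_{k,l=1}^n\omega^{kl}\,v_{ik}\,z_{il}^*.
\]
As $b$ commutes with the $f_{il}$, we have $z_{il}^*\,b\,z_{il'}=0$ for $l\neq l'$. Hence
\[
e_{ik}\,ubu^*\,e_{ik}=v_{ik}\left(\frac1n\sum_{l=1}^nz_{il}^*\,b\,z_{il}\right)v_{ik}^*.
\]
By \eqref{eq:eigen}, $z_{il}^*\,b\,z_{il}=\beta_{j(i,l)}\,e_{i1}$, except for $(i,l)=(1,1)$, where the two sides differ by at most $2\|b\|$ in norm. Since $\frac1n\sum_l\beta_{j(i,l)}=(w'\beta)_i$, we obtain
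\begin{equation}\label{eq:block}
\|e_{ik}\,ubu^*\,e_{ik}-(w'\beta)_i\,e_{ik}\|\le2\|b\|/n\qquad\text{for all }i,k.
\end{equation}
Finally, $E_\cA$ is contractive, and $E_\cA(y)=E_\cA(\sum_{i,k}e_{ik}\,y\,e_{ik})$ for $y\in\m$ because $\cA$ is abelian. So \eqref{eq:round} and \eqref{eq:block} give
\[
\Big\|E_\cA(ubu^*)-\sum_i(w\beta)_i\,p_i\Big\|\le2N\|b\|/n,
\]
and $n$ was arbitrary.
\end{proof}

\begin{teo}[The Schur-Horn theorem for II$_\infty$-factors]\label{teo:SH}
Let $b\in\m^\sa$. Then $\dist(a,E_\cA(\um(b)))=\delta(a,b)$ for every $a\in\cA^\sa$, and
\[
\overline{E_\cA(\um(b))}^{\,\|\ \|}=\overline{E_\cA(\um(b))}^{\,\cT}=\{a\in\cA^\sa:\ a\prec b\}.
\]
\end{teo}

\begin{proof}
If $a'\in E_\cA(\um(b))$, then $\delta(a',b)=0$ by Lemma \ref{lem:easy}, so $\delta(a,b)\le\|a-a'\|$ by \eqref{eq:Lip}. Thus the distance is at least $\delta(a,b)$.

For the opposite inequality, note that the distance, like the defect, is $1$-Lipschitz in each of $a$ and $b$. By the spectral theorem we may therefore assume that $a=\sum_i\alpha_ip_i$ and $b=\sum_j\beta_jq_j$, with $p_i,q_j,t_i,s_j$ as in Proposition \ref{pro:unitary}. Put $\delta=\delta(a,b)$ and let $\gamma\in\RR$. For every projection $p$ of trace $t\in(0,\infty)$, \eqref{eq:KyFan} gives
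\[
\tau((a-\delta-\gamma)\,p)\le U_t(a)-\delta t-\gamma t\le U_t(b-\gamma)\le\tau((b-\gamma)^+).
\]
Letting $p$ increase to $p^a(\delta+\gamma,\infty)$, we get
\[
\tau((a-\delta-\gamma)^+)\le\tau((b-\gamma)^+)
\]
(this is trivial if that spectral projection is zero). This is \eqref{eq:hyp}, and the same argument applies to $(-a,-b)$. Proposition \ref{pro:matrix} now yields an admissible $w$ with $\|a-\sum_i(w\beta)_i\,p_i\|\le\delta$. By Proposition \ref{pro:unitary}, the distance is at most $\delta$.

The distance formula, now proved for all $a$ and $b$, shows that the norm closure of $E_\cA(\um(b))$ is $\{a\in\cA^\sa:\ a\prec b\}$. The $\cT$-closure contains the norm closure, and by Lemma \ref{lem:easy} it is no larger.
\end{proof}

The contractive theorem \cite[Theorem 5.8]{AM} follows as well.

\begin{cor}
For $b\in\m^+$, the closure of $E_\cA(\{cbc^*:\ c\in\m,\ \|c\|\le1\})$, in norm or in measure, is $\{a\in\cA^+:\ a\prec_wb\}$.
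\end{cor}

\begin{proof}
For a contraction $c$ one has $\lambda_t(cbc^*)\le\lambda_t(b)$ \cite[Lemma 2.5]{FK}, so $E_\cA(cbc^*)\prec cbc^*\prec_wb$. The set $\{a\in\cA^+:\ a\prec_wb\}$ is bounded and ultraweakly closed, hence $\cT$-closed, as in Lemma \ref{lem:easy}.

Conversely, let $a\in\cA^+$ satisfy $a\prec_wb$, and let $\e>0$. Choose $b'\ge b$ with finite spectrum and $\|b'-b\|<\e$. Split an infinite eigenprojection of $b'$ into two infinite projections $q$ and $q'$, and put $c=I-q$. The positive operator $cb'c$ satisfies $\lambda_t(cb'c)=\lambda_t(b')$ for all $t$, and $L_t(cb'c)=0\le L_t(a)$ because it vanishes on $q$. Hence $a\prec cb'c$. Theorem \ref{teo:SH} gives a unitary $u$ with $\|a-E_\cA(ucb'cu^*)\|<\e$, and then $\|a-E_\cA((uc)\,b\,(uc)^*)\|<2\e$.
\end{proof}

\end{document}
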